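\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\ep}{\epsilon}
\newcommand{\dl}{\delta}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\tm}{\times}
\newcommand{\sse}{\subseteq}
\newcommand{\intx}{\operatorname{int}}
\newcommand{\secat}{\operatorname{secat}}
\newcommand{\cat}{\operatorname{cat}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Intersections of bundles and nilpotence}
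\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 The divisors of two complex vector bundles bound the rank that a map
 between them can have on every fibre.  We prove that this bound
 becomes sharp for external direct sums of many copies of the bundles.
 Over a finite complex with torsion-free homology, we find the leading
 term of the least possible corank when the dimensions agree, and its
 eventual value (outside a borderline case) when they differ.  Over any
 finite complex, the asymptotic embedding problem is solved by the
 Chern classes in Morava $K$-theories.  The main tool is an unstable
 nilpotence theorem for lifting problems, which also shows that complex
 cobordism determines the growth rate of the Lusternik--Schnirelmann
 category of $X^N$.
\end{abstract}

\maketitle

\section{Introduction}

Take complex vector bundles $V_0$ and $V_1$, of dimensions $d_0$ and
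$d_1$, over a connected finite complex $X$.  Their \emph{intersection
index} $\intx(V_0,V_1)$ is the largest $k$ such that some linear map
$V_0\to V_1$ has rank at least $k$ on every fibre.
Strickland~\cite{st} used Fitting ideals to define a similar index for
the associated divisors $D(V_i)$ on the formal group of a cohomology
theory, and proved that
\[ \intx(V_0,V_1)\leq\intx(D(V_0),D(V_1)). \]
This inequality can be strict for reasons that no Chern class detects;
for example, there is a nontrivial but stably trivial plane bundle over
$S^5$.  Our aim is to prove a converse.  We show that all such further
obstructions become negligible under external powers.

Write $V^{[N]}$ for the external direct sum of $N$ copies of $V$, which
is a bundle over $X^N$.  Put $\xi=V_1-V_0$ and $r=d_1-d_0$, and put
\[ k(N)=Nd_0-\intx(V_0^{[N]},V_1^{[N]}). \]
Let $q_\dl$ be the largest value of $i_1+\dots+i_\dl$ for which
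$c_{i_1}(\xi)\cdots c_{i_\dl}(\xi)$ is nonzero in $H^*(X;\Q)$, and let
$q_\infty$ be the largest of the numbers $q_\dl$.  Suppose that
$d_0\geq 1$ and that $H_*(X;\Z)$ is torsion-free.  Our first main
result (Theorem~\ref{thm-int}) says the following.
\begin{itemize}
 \item[(a)] If $r=0$ then $k(N)=\sqrt{q_\infty N}+o(\sqrt N)$, and the
  bound given by divisors has the same form.
 \item[(b)] If $r>0$, and $q_\dl\neq r\dl$ for all $\dl\geq 1$, then
  for all large $N$ we have
  \[ \intx(V_0^{[N]},V_1^{[N]})=\intx(D(V_0^{[N]}),D(V_1^{[N]})). \]
  Moreover $k(N)$ is then the largest $\dl$ with $q_\dl>r\dl$, or zero
  if there is none.
\end{itemize}

For embeddings we need no hypothesis on $X$.  Let $m$ be the largest
$i$ such that $c_i(\xi)$ is nonzero in some Morava $K$-theory, and let
$s(N)$ be the least $s\geq 0$ such that $V_0^{[N]}$ embeds in
$V_1^{[N]}\oplus\C^s$.  Theorem~\ref{thm-embed} says that
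\[ \lim_{N\to\infty}s(N)/N=\max(0,m-r). \]
Thus $s(N)=o(N)$ if and only if $D(V_0)\leq D(V_1)$ in every Morava
$K$-theory.  It follows that for any bundle $V$, the geometric
dimension of $V^{[N]}$ grows at an integral rate, which is the index of
the last Chern class of $V$ that survives in a Morava $K$-theory.

Both results rest on a statement about arbitrary lifting problems.
Given a map $f\colon X\to B$ and a subcomplex $A\sse B$, there is an
Euler class in twisted complex cobordism that obstructs deforming $f$
into $A$.  Theorem~\ref{thm-compress} says that if this class vanishes,
then $f^N$ can be deformed so that at every point of $X^N$, all but
$o(N)$ of the coordinates lie in $A$.  There is no hypothesis on
connectivity, dimension or fundamental groups.

Euler classes of this kind are known to be complete obstructions in the
metastable range, provided that one uses stable cohomotopy; see Crabb
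and James~\cite{cj} or Klein and Williams~\cite{kw}.  Taking powers
does not bring a problem into that range.  To pass from cobordism to
cohomotopy we use the nilpotence theorem~\cite{dhs}, in the strong form
due to Hopkins and Smith that is proved in Mathew's paper~\cite{ma}.
The closest precedent that we know is a preprint of OpenAI~\cite{oa}.
It shows that if the restriction of a map to a finite subcomplex is
$MU$-null, then large smash powers of the map are stably null on the
union of the products with a fixed positive proportion of restricted
factors.  It then compresses a positive proportion of the slots of
certain cube-valued maps onto their boundaries.  The stable half of our
argument is a fibrewise relative of that result.  What is new in
Theorem~\ref{thm-compress} is the unstable conclusion for an arbitrary
pair $(B,A)$, with the proportion of uncompressed coordinates tending
to zero.

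The cohomological obstructions themselves go back to Thom and Porteous,
and the ideals that they generate were described by Pragacz~\cite{pr}.
Their nonvanishing on external sums has been used to construct
$C^*$-algebras by Villadsen~\cite{vi} and, for bundles of equal
dimension, by Toms~\cite{to}.  Those arguments show that certain maps
of bundles do not exist, whereas our main task is to construct maps.

In Section~\ref{sec-div} we prove the lower bounds for $k(N)$, which
are purely algebraic.  Section~\ref{sec-wedge} contains two lemmas on
fat wedges, which we use in Section~\ref{sec-compress} to prove the
compression theorem.  In general a twisted Euler class carries more
information than the Chern classes do.  In Section~\ref{sec-unitary} we
use the exterior algebra structure of $MU^*U(n)$ to show that the
excess affects only $O(\sqrt N)$ of the factors.  Next, in
Section~\ref{sec-universal} we introduce projective varieties that
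classify pairs of bundles, so that maps can be produced by general
position.  These ingredients are assembled in
Section~\ref{sec-bundles}.  Finally, Section~\ref{sec-secat} applies
the compression theorem to Lusternik--Schnirelmann category and
topological complexity.

\begin{remark}
 We do not know whether the bound given by divisors is asymptotically
 sharp for general ranks when $H_*(X;\Z)$ has torsion.  In the
 borderline case $q_\dl=r\dl$ we only confine $k(N)$ to an explicit
 interval.
\end{remark}

\section{Notation and conventions}

\subsection{Bundles and divisors}\label{subsec-div}

The symbols $X$, $V_i$, $d_i$, $\xi$, $r$, $q_\dl$ and $k(N)$ keep the
meanings given above, and $q_0=0$.  We put
$c(\xi;t)=\sum_ic_i(\xi)t^i$.  By~\cite[Construction 3.8]{st}, the ring
of functions on $D(V_0)\cap D(V_1)$ is presented, up to signs, by the
matrix
\[ \bigl(c_{d_1+i-j}(\xi)\bigr)_{0\leq i,j<d_0}. \]
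Thus $d_0-\intx(D(V_0),D(V_1))$ is the largest size of a nonzero minor
of this matrix, and the reader can take this as the definition.  We
write $k_{MU}(N)$ and $k_\Q(N)$ for this number for the bundles
$V_0^{[N]}$ and $V_1^{[N]}$, computed in (periodic) complex cobordism
and rational cohomology.  By~\cite[Theorem 5.1 and Proposition 5.3]{st}
we have
\[ k_\Q(N)\leq k_{MU}(N)\leq k(N). \]

\subsection{Fibrewise spectra}

All fibres, pullbacks and colimits are meant in the homotopical sense.
A spectrum or $MU$-module over a space $T$ is a functor from the
$\infty$-groupoid $T$ to spectra or $MU$-modules.  We write $\Sp$ and
$MU$ for the constant objects, $\Gamma(T;-)$ for sections, and
$\boxtimes$ for the external product.  For a map $h$, the functor $h^*$
has a left adjoint $h_!$ and a right adjoint $h_*$.  The letter $\pi$
always denotes the map to a point.  Truncations $\tau_{\leq n}$ are
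taken fibrewise.  We call $P$ \emph{$n$-connective} if its fibres have
no homotopy below degree $n$; if $n>\dim T$ this implies that
$\pi_0\Gamma(T;P)=0$.

\subsection{Euler classes}

Given a space $Z$ over $T$, let $\Sigma^\infty_TZ_+$ be its fibrewise
suspension spectrum, and let $C(Z)$ be the cofibre of
$\Sigma^\infty_TZ_+\to\Sp$.  The map $\Sp\to C(Z)$ gives the
\emph{Euler class}
\[ e(Z)\in\pi_0\Gamma(T;MU\wedge C(Z)). \]
This is zero if and only if the map $MU\wedge\Sigma^\infty_TZ_+\to MU$
of $MU$-modules over $T$ has a section.  Given maps $f\colon T\to B$
and $A\to B$, we write $e(f,A)$ for the Euler class of $T\tm_BA$.  It
vanishes if $f$ lifts to $A$.

\section{Powers of divisors}\label{sec-div}

In this section we assume that $d_0\geq 1$, and we work in rational
cohomology.  Note that the matrix in Section~\ref{subsec-div} for the
$N$'th powers contains the transpose of
\begin{equation}\label{eq-sub}
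 \bigl(c_{t+j-i}(\xi^{[N]})\bigr)_{0\leq i<\dl,\;0\leq j<\dl'}
\end{equation}
as a submatrix, provided that $\dl\leq\dl'$ and
$Nr+\dl\leq t\leq Nd_1+\dl-\dl'$.

\begin{proposition}\label{prop-square}
 Suppose that $r=0$, and put $q=q_\infty$.  Then
 $k_\Q(N)\geq\lfloor\sqrt{qN}\rfloor-q$ for all large $N$.
\end{proposition}
\begin{proof}
 We may assume that $q>0$.  Put $R=\Q[g_1,\dots,g_q]$, graded so that
 $g_j$ has degree $j$.  Put $g(t)=\sum_jg_jt^j$, and define $h_i\in R$
 by $e^{g(t)}=\sum_ih_it^i$.  The series $\log c(\xi;t)$ is additive in
 $\xi$ and has degree at most $q$.  There is thus a ring map
 $\phi\colon R\to H^*(X^N;\Q)$ with $\phi(h_i)=c_i(\xi^{[N]})$.

 Some class $z\in H_{2q}(X;\Q)$ has nonzero image in $H_*(BU;\Q)$.  The
 image of $z^{\tm N}$ is the $N$'th power of this element, which is
 nonzero because $H_*(BU;\Q)$ is a polynomial ring.  It follows that
 $\phi$ is nonzero in degree $qN$.

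 Put $\dl=\lfloor\sqrt{qN}\rfloor-q$, and let $J\leq R$ be generated by
 the maximal minors of the matrix $H=(h_{\dl+j-i})$, where
 $0\leq i<\dl$ and $0\leq j<\dl+q-1$.  By~\eqref{eq-sub}, it will be
 enough to show that $R/J$ vanishes in degrees at least $(\dl+q)^2$.

 We first claim that the origin is the only complex zero of $J$.  At a
 zero, a relation among the rows of $H$ gives polynomials $u\neq 0$ and
 $v$, of degree less than $\dl$, with $ue^g=v+O(t^{2\dl+q-1})$.  In
 particular $v\neq 0$.  It follows that
 \[ (u'+g'u)v-uv'=O(t^{2\dl+q-2}). \]
 The left hand side is a polynomial of degree at most $2\dl+q-3$, so it
 is zero.  Thus $g'=v'/v-u'/u$.  This vanishes at infinity, so $g=0$.

 The ideal $J$ therefore has codimension $q$, which is the generic
 value for a matrix of this shape.  In this situation the
 Eagon--Northcott complex is a graded free resolution of
 $R/J$~\cite{en}.  Give column $j$ the degree $\dl+j$, and row $i$ the
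 degree $i$.  Apart from $1\in R$, each generator of the complex is
 indexed by a set of columns and a multiset of rows that contains every
 row.  Its degree is the sum of the column degrees minus the sum of the
 row degrees, which is at most
 \[ \sum_{j=0}^{\dl+q-2}(\dl+j)-\sum_{i=0}^{\dl-1}i<(\dl+q)^2. \]
 The Hilbert series of $R/J$ is thus a polynomial of degree less than
 $(\dl+q)^2$, as required.
\end{proof}

For unequal dimensions we use a theorem of Duistermaat and van der
Kallen~\cite{dk}: if the Newton polytope of a complex Laurent
polynomial contains the origin, then some positive power of the
polynomial has nonzero constant term.

\begin{proposition}\label{prop-oblong}
 If $r>0$ and $q_\dl>r\dl$, then $k_\Q(N)\geq\dl$ for all large $N$.
\end{proposition}
\begin{proof}
 Put $q=q_\dl$, and choose $z\in H_{2q}(X;\Q)$ such that the symmetric
 form
 \[ \theta(u_1,\dots,u_\dl)=
     \Bigl\langle\prod_jc(\xi;u_j),z\Bigr\rangle \]
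 is nonzero and has integer coefficients.  Put
 $\psi=\theta^\dl/(u_1\cdots u_\dl)^q$.  This is symmetric and
 homogeneous of degree zero, so its Newton polytope contains the
 origin.  Choose $M>0$ such that $\psi^M$ has constant term $a\neq 0$.

 We have $r<d_1$ and $r<q/\dl$.  When $N$ is large, the prime number
 theorem therefore gives a prime $\ell>\max(\dl,|a|)$ such that the
 numbers $t=qM\ell$ and $N'=\dl M\ell$ satisfy
 $Nr+\dl\leq t\leq Nd_1$ and $N'\leq N$.

 Put $\Delta=\prod_{i<j}(1-u_j/u_i)$.  The determinant
 of~\eqref{eq-sub}, with $\dl'=\dl$, is the coefficient of
 $(u_1\cdots u_\dl)^t$ in $\Delta\prod_jc(\xi^{[N]};u_j)$.  Its value
 on $z^{\tm N'}\in H_*(X^{N'})\sse H_*(X^N)$ is thus the constant term
 of $\Delta\psi^{M\ell}$.  Modulo $\ell$ we have
 $\psi^{M\ell}=\psi^M(u_1^\ell,\dots,u_\dl^\ell)$.  The constant term
 of $\Delta$ is $1$, and all its exponents are less than $\ell$ in
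 absolute value.  The value in question is therefore congruent to $a$,
 and so is nonzero.
\end{proof}

\section{Fat wedges}\label{sec-wedge}

\begin{definition}
 For a CW pair $(B,A)$, we let $W_j(B,A)\sse B^N$ be the set of points
 with at most $j$ coordinates outside $A$.

 More generally, let $u\colon P'\to P$ be a map of spaces or
 $MU$-modules over $T$.  For $S\sse\{1,\dots,N\}$, form the external
 product with $P$ in the positions in $S$ and $P'$ in the others.  We
 write $W_j(u)$ for the colimit of these products over the sets with
 $|S|\leq j$; this is an object over $T^N$.  For modules we write
 $C_j(u)$ for the cofibre of $W_j(u)\to P^{\boxtimes N}$.
\end{definition}

For the inclusion $A\to B$ the two meanings of $W_j$ agree.  The
construction commutes with pullback, with the functors $h_!$, and with
$MU\wedge\Sigma^\infty_T(-)_+$.

\begin{lemma}\label{lem-null}
 Let $u$ be a map of $MU$-modules over $T$ that has a section.  Then
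 the map $C_j(u)\to C_{j+1}(u)$ is null for all $j\geq 0$.
\end{lemma}
\begin{proof}
 We may assume that $u$ is a projection $P\oplus F\to P$.  The diagram
 of products then splits as a sum of diagrams $D_R$, indexed by the set
 $R$ of positions in which we choose $F$.  The diagram $D_\emptyset$ is
 constant, so it contributes nothing to $C_j(u)$.

 If $R\neq\emptyset$, choose $i\in R$, and note that $D_R(S)=0$
 whenever $i\in S$.  The contribution of $D_R$ to $C_j(u)$ is the
 suspension of its colimit over $|S|\leq j$.  The map from this colimit
 to the colimit over $|S|\leq j+1$ factors through the colimit of the
 diagram $S\mapsto D_R(S\cup\{i\})$, which is zero.
\end{proof}

\begin{lemma}\label{lem-conn}
 If $F$ is a nonempty space, then $W_j(F\to\mathrm{point})$ is
 $(j-1)$-connected.
\end{lemma}
\begin{proof}
 We can attach cells of positive dimension to $F$ to get a contractible
 space $D$.  All cells of $D^N$ outside $W_j(D,F)$ then have dimension
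 greater than $j$.
\end{proof}

\section{Compression}\label{sec-compress}

\begin{theorem}\label{thm-compress}
 Let $(B,A)$ be a CW pair, and let $f\colon X\to B$ be a map with
 $e(f,A)=0$.  Fix $\ep>0$.  Then for all large $N$, the map
 $f^N\colon X^N\to B^N$ is homotopic to a map into
 $W_{\lfloor\ep N\rfloor}(B,A)$.  The threshold for $N$ depends only on
 $\ep$ and $\dim X$.
\end{theorem}

The proof needs one stable ingredient and one unstable one.  The stable
ingredient is the following theorem of Hopkins and Smith, for which we
refer to~\cite{ma}.

\begin{theorem}\label{thm-hs}
 Fix a prime $p$, and let $I_p$ be the fibre of $\Sp_{(p)}\to BP$.  Let
 $g_p(n)$ be the least $s$ such that the map
 $I_p^{\wedge s}\wedge\tau_{\leq n}\Sp_{(p)}\to\tau_{\leq n}\Sp_{(p)}$
 is null.  Then $g_p(n)=o(n)$. \qed
\end{theorem}

We call a map $P\to P'$ of spectra over $T$ \emph{$MU$-null} if the
composite $P\to MU\wedge P'$ is null.

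\begin{lemma}\label{lem-stable}
 There is a function $g(n)=o(n)$ with the following property.  If
 $P\to P'$ is a composite of $g(n)$ $MU$-null maps of spectra over any
 space, and $P'$ is connective, then $P\to\tau_{\leq n}P'$ is null.
\end{lemma}
\begin{proof}
 Let $I$ be the fibre of $\Sp\to MU$.  Fix $\ep>0$ and put
 $s=\lceil\ep n\rceil$.  We claim that
 $I^{\wedge s}\to\tau_{\leq n}\Sp$ is null when $n$ is large.  This map
 lies in a finitely generated group, so we can check one prime at a
 time, and $p$-locally it factors through $I_p^{\wedge s}$.  As $I_p$
 is $(2p-3)$-connective, the claim is clear for all primes with
 $2p-3>1/\ep$.  Theorem~\ref{thm-hs} covers the finitely many others.

 Now let $g(n)$ be the least $s$ for which this map is null.  A
 composite of $s$ $MU$-null maps lifts to $I^{\wedge s}\wedge P'$.  As
 $P'$ is connective, the map $P'\to\tau_{\leq n}P'$ factors through
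 $(\tau_{\leq n}\Sp)\wedge P'$, and the lemma follows.
\end{proof}

We call a map $Z\to Z'$ of spaces over $T$ \emph{$n$-trivial} if the
map $C(Z)\to\tau_{\leq n}C(Z')$ is null.  Any composite that has an
$n$-trivial factor is $n$-trivial.

\begin{lemma}\label{lem-unstable}
 Suppose that $n\geq 2$ and $\nu\geq 1$.  Any composite of $3^k$
 $n$-trivial maps between spaces over $T$ with $\nu$-connected fibres
 factors through a space over $T$ with
 $\min(2^{k+1}\nu,n-1)$-connected fibres.
\end{lemma}
\begin{proof}
 Consider first a single map $Z\to Z'$.  Let $R(Z)$ be the space over
 $T$ whose fibres are the spaces of null homotopies of the map
 $\Sp\to\tau_{\leq n}C(Z)$.  A point of $Z$ gives such a null homotopy,
 so there is a natural map $Z\to R(Z)$.  If we choose a basepoint in a
 fibre $F$ of $Z'$, then $Z'\to R(Z')$ is given on that fibre by the
 usual map $F\to\Omega^\infty\tau_{\leq n-1}\Sigma^\infty F$.  By the
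 Freudenthal theorem, the fibres of $Z'\to R(Z')$ are thus
 $\min(2\nu,n-1)$-connected.

 The space $R(Z)$ is a functor of the object $\tau_{\leq n}C(Z)$ under
 $\Sp$.  By hypothesis, the map
 $\tau_{\leq n}C(Z)\to\tau_{\leq n}C(Z')$ factors through $0$.  This is
 a factorisation under $\Sp$, and the space associated to $0$ is $T$.
 Thus $R(Z)\to R(Z')$ factors through a section $T\to R(Z')$, and so
 $Z\to Z'$ factors through $Z'\tm_{R(Z')}T$.  This proves the case
 $k=0$.

 For $k>0$, divide the composite into three equal parts.  By induction,
 the first and last parts factor through spaces $Y$ and $Y'$ with
 $\min(2^k\nu,n-1)$-connected fibres.  The resulting map $Y\to Y'$ has
 the middle part as a factor, so it is $n$-trivial.  Now apply the case
 $k=0$ to this map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-compress}]
 Put $Z=X\tm_BA$.  The space $Z_j=W_j(Z\to X)$ over $X^N$ is the
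 pullback of $W_j(B,A)$, so we need a section of $Z_j$ for some
 $j\leq\ep N$.

 As $e(Z)=0$, the map $u\colon MU\wedge\Sigma^\infty_XZ_+\to MU$ has a
 section.  In particular the fibres of $Z$ are nonempty, so the fibres
 of $Z_j$ are $(j-1)$-connected by Lemma~\ref{lem-conn}.  We also have
 $MU\wedge C(Z_j)=C_j(u)$, so Lemma~\ref{lem-null} shows that
 $C(Z_j)\to C(Z_{j+1})$ is $MU$-null.  Put $n=N\dim X+2$ and
 $t=g(n)=o(N)$.  By Lemma~\ref{lem-stable}, every map
 $Z_j\to Z_{j+t}$ is $n$-trivial.

 Choose $k$, independent of $N$, with $2^{k-1}\ep\geq\dim X$.  Put
 $j=\lfloor\ep N/2\rfloor$, so that $j-1\geq\max(1,\ep N/4)$ for large
 $N$.  By Lemma~\ref{lem-unstable}, the map $Z_j\to Z_{j+3^kt}$ factors
 through a space over $X^N$ with $(N\dim X)$-connected fibres.  Such a
 space has a section, so $Z_{j+3^kt}$ has a section.  Finally,
 $j+3^kt\leq\ep N$ for large $N$.
\end{proof}

\begin{corollary}
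 Let $f\colon X\to B$ be any map.  Let $j(N)$ be the least $j$ such
 that $f^N$ deforms into $W_j(B,A)$, and let $j_{MU}(N)$ be the least
 $j$ with $e(f^N,W_j(B,A))=0$.  Then $j(N)/N$ and $j_{MU}(N)/N$ tend to
 the same limit.
\end{corollary}
\begin{proof}
 The function $j$ is subadditive, so $j(N)/N$ has a limit $\alpha$.
 The theorem, applied to $f^M$ and $W_{j_{MU}(M)}(B,A)$, gives
 $\alpha\leq j_{MU}(M)/M$ for all $M$.  We also have
 $j_{MU}(M)\leq j(M)$.
\end{proof}

\section{Unitary groups}\label{sec-unitary}

We now look for conditions on ordinary cobordism classes that force an
Euler class to vanish.  The point is that a product of $s$ distinct
generators in the cohomology of a unitary group has degree at least
$s^2$.  This is also the connectivity of the $s$'th quotient in
Miller's filtration~\cite{mi}.

\begin{proposition}\label{prop-koszul}
 Put $\BB=BU(m_0)\tm BU(m_1)$, and let $h\colon T\to\BB$ be a map from
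 a finite complex.  Suppose we have maps
 \[ h_!MU\to P_0\to P_1\to\dots\to P_s\to P \]
 of $MU$-modules over $\BB$, such that $P$ is connective and each map
 $\pi_!P_{i-1}\to\pi_!P_i$ is null.  If $s^2>2\dim T$, then the
 composite is null.
\end{proposition}
\begin{proof}
 Let $\Delta\colon\BB\to\BB\tm\BB$ be the diagonal, whose fibre is
 $U(m_0)\tm U(m_1)$.  List the Chern classes of the two tautological
 bundles as $x_k\in MU^{2n_k}\BB$, and put $y_k=x_k\tm 1-1\tm x_k$.  We
 regard $y_k$ as a map $\Sigma^{-2n_k}MU\to MU$ over $\BB\tm\BB$.  As
 $\Delta^*y_k=0$, the unit $MU\to\Delta_*MU$ extends over the cofibre
 of $y_k$.

 We multiply these extensions to get a map from the tensor product of
 the cofibres to $\Delta_*MU$.  This is an equivalence on each fibre,
 because the products of distinct cohomology suspensions of Chern
 classes form a basis for $MU^*U(m)$ (as in~\cite[Theorem 4.4]{st}).
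 After dualising, we find that $\Delta_!MU=\bigotimes_kK_k$, where
 there are cofibrations
 \[ \Sigma^{2n_k-1}MU\to K_k\to MU. \]
 Thus $\Delta_!MU$ has a finite decreasing filtration by objects $F^i$
 with constant quotients
 \[ F^i/F^{i+1}=\bigoplus_{|S|=i}\Sigma^{\sum_{k\in S}(2n_k-1)}MU. \]
 Each odd number occurs at most twice among the numbers $2n_k-1$, so
 $F^i$ is $\lceil i^2/2\rceil$-connective.

 Now put $P^i=p_{1!}(F^i\otimes p_2^*P)$, where $p_1$ and $p_2$ are the
 projections $\BB\tm\BB\to\BB$.  The projection formula gives $P^0=P$.
 The object $P^i$ is $\lceil i^2/2\rceil$-connective, and $P^i/P^{i+1}$
 is a sum of suspensions of the constant object $\pi^*\pi_!P$.  By
 adjunction, any map from $P_j$ to a constant object becomes null on
 $P_{j-1}$.  It follows inductively that $P_{s-i}\to P$ lifts to $P^i$.
 Our composite thus comes from $\pi_0\Gamma(T;h^*P^s)$, which is zero.
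\end{proof}

\begin{corollary}\label{cor-primary}
 Let $(B,A)$ be a CW pair, and let $f\colon X\to B$ be a map such that
 the stable map $X_+\to MU\wedge B/A$ is null.  Let
 $\sg\colon B^N\to\BB$ be any map, and use it to regard $W=W_j(B,A)$ as
 a space over $\BB$.  If $j^2>2N\dim X$, then $e(\sg f^N,W)=0$.
\end{corollary}
\begin{proof}
 Over $B$ we have a map $v\colon MU\wedge\Sigma^\infty_BA_+\to MU$.
 Let $u$ be its pullback along the counit $f_!MU\to MU$.  Then $\pi_!u$
 is the fibre of the null map $MU\wedge X_+\to MU\wedge B/A$, so it has
 a section.  Over $\BB$ we now have maps
 \[ (\sg f^N)_!MU\to\sg_!C_0(u)\to\dots\to\sg_!C_j(u)\to\sg_!C_j(v)
    \to MU\wedge C(W), \]
 whose composite is adjoint to the Euler class.  As
 $\pi_!\sg_!C_i(u)=C_i(\pi_!u)$, Lemma~\ref{lem-null} shows that
 Proposition~\ref{prop-koszul} applies.
\end{proof}

\section{Universal examples}\label{sec-universal}

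Fix positive integers $a$ and $b$ such that $a-r$ and $b-d_0$ both
exceed $\dim X$.

\begin{construction}
 Let $B_N$ be the projective variety of pairs $(U,K)$, where
 $U\leq\C^{Nb}$ has dimension $Nd_0$ and $K\leq\C^{Na}\oplus U$ has
 codimension $Nd_1$.  It carries bundles
 \[ \CV_0=U,\qquad\CV_1=(\C^{Na}\oplus U)/K. \]
 These are classified by a map $B_N\to\BB_N=BU(Nd_0)\tm BU(Nd_1)$.  Its
 fibres are built from two Stiefel manifolds, and are
 $(2N\dim X+2)$-connected.  In particular, we can choose a map
 $f\colon X\to B_1$ with $f^*\CV_i\simeq V_i$.

 Let $G_N$ be the Grassmannian of subspaces of dimension $N(a-r)$ in
 $\C^{Na}\oplus\C^{Nb}$, and define $\kappa\colon B_N\to G_N$ by
 $\kappa(U,K)=K$.  If $\CQ$ is the universal quotient bundle on $G_N$,
 then $\kappa^*\CQ=\CV_1-\CV_0+Nb$ in $K$-theory.  Direct sum gives
 closed embeddings $B_M\tm B_N\to B_{M+N}$ and
 $G_M\tm G_N\to G_{M+N}$, compatible with $\kappa$ and with the
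 bundles.
\end{construction}

We need some standard Schubert calculus, for which see~\cite{fu}.  For
a partition $\lm$, put $\sg_\lm=\det(c_{\lm_i+j-i}(\CQ))$.  The nonzero
classes $\sg_\lm$ form a basis for $H^*G_N$.  The dual basis is given
by the closures of the Schubert cells $e_\lm$, and the closure of
$e_\lm$ is the union of the cells $e_\mu$ with $\mu\sse\lm$.

Fix $\dl\in\{1,2,\dots,\infty\}$, and put
$w(\lm)=\sum_{i\leq\dl}\lm_i$.  The Littlewood--Richardson rule has the
following two consequences.  A product $\sg_\rho\sg_\mu$ involves only
classes $\sg_\nu$ with $\nu\supseteq\rho$.  The restriction of
$\sg_\nu$ to $G_M\tm G_N$ involves only classes $\sg_\lm\tm\sg_\mu$
with $w(\nu)\leq w(\lm)+w(\mu)$.

\begin{definition}
 A closed subvariety $Z\sse B_N$ (possibly reducible) has \emph{weight
 at most $q$} if $\kappa(Z)$ lies in a finite union of irreducible
 closed subvarieties $Y\sse G_N$, each of which has $\int_Y\sg_\lm=0$
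 whenever $w(\lm)>q$.
\end{definition}

Finite unions of varieties of weight at most $q$ have weight at most
$q$.  Bounds on weights add under direct sum, and $B_N$ itself has
weight at most $\dim G_N$.  In particular, if $A\sse B$ have weights at
most $q$ and $q'$, then the subvariety $W_j(B,A)\sse B^M$ has weight at
most $Mq+jq'$.

\begin{lemma}\label{lem-generic}
 Suppose that $1\leq k\leq\dl$ and $s\geq 0$, and that $Z\sse B_N$ has
 weight at most $q$, where $0\leq q<k(Nr+s+k)$.  Then over $Z$ there is
 a map $\CV_0\to\CV_1\oplus\C^s$ whose kernel has dimension less than
 $k$ everywhere.
\end{lemma}
\begin{proof}
 If $s\geq Nb$ then $\CV_0$ embeds in $\C^s$, so we assume that $s<Nb$.
 Let $F\leq\C^{Na}\oplus\C^{Nb}$ have dimension $Nb-s$.  The Schubert
 variety $\Omega_F=\{K\mid\dim(K\cap F)\geq k\}$ has class $\sg_\rho$,
 where $\rho$ has $k$ parts equal to $Nr+s+k$.  As $w(\rho)>q$, we have
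 $\sg_\rho\cap[Y]=0$ for each of the varieties $Y$ in the definition.

 By Kleiman's transversality theorem~\cite{kl}, the intersection
 $\Omega_F\cap Y$ is proper for general $F$.  A nonempty proper
 intersection has a nonzero homology class, so $\Omega_F$ misses
 $\kappa(Z)$.

 A general $F$ also meets $\C^{Na}$ trivially.  It thus has the form
 $\{(gv,v)\mid hv=0\}$ for some linear maps $g\colon\C^{Nb}\to\C^{Na}$
 and $h\colon\C^{Nb}\to\C^s$.  We define $\CV_0\to\CV_1\oplus\C^s$ by
 $v\mapsto((gv,v)+K,hv)$.  The kernel at $(U,K)$ is isomorphic to
 $K\cap F$.
\end{proof}

Now define the Schubert cells of $G_1$ using a flag that contains
$\C^a$.  Let $Y_q$ be the union of the cells $e_\lm$ with
$w(\lm)\leq q$, and put $A_q=\kappa^{-1}Y_q$.  This is a closed
subvariety of $B_1$ of weight at most $q$.

\begin{lemma}\label{lem-ideal}
 The modules $MU^*A_q$ and $MU^*(B_1,A_q)$ are free over $MU^*$ on
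 finitely many generators of even degree.  The latter is generated over
 $MU^*B_1$ by $\kappa^*MU^*(G_1,Y_q)$.
\end{lemma}
\begin{proof}
 The fibre of $\kappa$ over $K$ consists of the spaces $U$ for which
 $\C^a\oplus U$ contains $K+\C^a$.  It is thus empty or a Grassmannian,
 and its cobordism ring is generated by the Chern classes of $\CV_0$.
 The dimension of $K+\C^a$ is constant on each Schubert cell $e$, so
 $\kappa^{-1}e$ is the product of $e$ with such a fibre $F$.

 Now build $G_1$ one cell at a time, passing through $Y_q$.  For a step
 $Y''=Y'\cup e$ we have
 \[ MU^*(\kappa^{-1}Y'',\kappa^{-1}Y')=
     MU^*(Y'',Y')\otimes_{MU^*}MU^*F. \]
 These modules are free and even, so all the long exact sequences break
 into short ones, which gives the first claim.  The displayed module is
 generated over $MU^*B_1$ by the generator of $MU^*(Y'',Y')$, and that
 generator lifts to $MU^*(G_1,Y')$.  The second claim follows by
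 downward induction on $Y'$.
\end{proof}

\section{Powers of bundles}\label{sec-bundles}

\begin{theorem}\label{thm-weight}
 Suppose that there is an integer $M$ such that every external product
 of $M$ elements in the image of
 $(\kappa f)^*\colon MU^*(G_1,Y_q)\to MU^*X$ is zero.  Fix $\ep>0$.
 Then for all large $N$, the map $f^N\colon X^N\to B_N$ is homotopic to
 a map into a closed subvariety of weight at most $(q+\ep)N$.
\end{theorem}
\begin{proof}
 We prove this with $4\ep$ in place of $\ep$, by taking powers three
 times.  Put $D=\dim G_1$.

 First choose $N_1\geq M$ with $MD\leq\ep N_1$.  Put $B'=B_1^{N_1}$ and
 $A'=W_{M-1}(B_1,A_q)$, so that $A'$ has weight at most $(q+\ep)N_1$.
 By Lemma~\ref{lem-ideal}, the map
 $MU\wedge(A_q)_+\to MU\wedge(B_1)_+$ is the inclusion of a free
 summand with free complement.  It follows that $MU^*(B',A')$ is free,
 and is spanned by external products with at least $M$ factors in
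 $MU^*(B_1,A_q)$.  By the same lemma and our hypothesis, these vanish
 on $X^{N_1}$.  As $MU\wedge B'/A'$ is a finite sum of suspensions of
 $MU$, we deduce that $X^{N_1}_+\to MU\wedge B'/A'$ is null.

 Next, put $N_0=N_1N_2$, and let $j$ be the least positive integer with
 $j^2>2N_0\dim X$.  We choose $N_2$ large enough that
 $jN_1D\leq\ep N_0$.  Then the variety
 \[ A''=W_j(B',A')\sse(B')^{N_2}\sse B_{N_0} \]
 has weight at most $(q+2\ep)N_0$.  Corollary~\ref{cor-primary} tells
 us that the space $X^{N_0}\tm_{\BB_{N_0}}A''$ over $X^{N_0}$ has Euler
 class zero.  The natural map
 \[ X^{N_0}\tm_{B_{N_0}}A''\to X^{N_0}\tm_{\BB_{N_0}}A'' \]
 is $(2N_0\dim X+2)$-connected on each fibre, so it induces an
 injection on the groups that contain the Euler classes.  Thus
 $e(f^{N_0},A'')=0$ for the pair $(B_{N_0},A'')$.

 Finally, choose $\ep'>0$ with $\ep'\dim G_{N_0}\leq\ep N_0$, and write
 $N=N_0N_3+N_4$ with $0\leq N_4<N_0$.  When $N$ is large,
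 Theorem~\ref{thm-compress} deforms $f^N$ into
 \[ W_{\lfloor\ep'N_3\rfloor}(B_{N_0},A'')\tm B_1^{N_4}\sse B_N. \]
 This has weight at most $(q+3\ep)N_0N_3+N_0D$, which is at most
 $(q+4\ep)N$ for large $N$.
\end{proof}

\begin{theorem}\label{thm-int}
 Suppose that $H_*(X;\Z)$ is torsion-free and that $d_0\geq 1$.
 \begin{itemize}
  \item[\rm(a)] If $r=0$, then $k_\Q(N)$, $k_{MU}(N)$ and $k(N)$ all
   have the form $\sqrt{q_\infty N}+o(\sqrt N)$.
  \item[\rm(b)] Suppose that $r>0$.  Let $\dl_+$ be the largest
   $\dl\geq 0$ with $q_\dl\geq r\dl$.  Let $\dl_-$ be the largest $\dl$
   with $q_\dl>r\dl$, or zero if there is none.  Then for all large $N$
   we have
   \[ \dl_-\leq k_\Q(N)\leq k_{MU}(N)\leq k(N)\leq\dl_+. \]
   In particular, these numbers are all equal unless $q_\dl=r\dl$ for
   some $\dl\geq 1$.
 \end{itemize}
\end{theorem}
\begin{proof}
 The lower bounds are Propositions~\ref{prop-square}
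 and~\ref{prop-oblong}.

 For the upper bounds, fix $\dl\leq\infty$ and put $q=q_\dl$.  The
 group $H^*(G_1,Y_q;\Q)$ is spanned by the classes $\sg_\lm$ with
 $w(\lm)>q$.  In each term of the determinant $\sg_\lm$, the first
 $\dl$ rows contribute Chern classes whose indices add up to at least
 $w(\lm)$.  These classes $\sg_\lm$ therefore vanish on $X$, so the
 stable map $X_+\to G_1/Y_q$ is rationally null.  As $H_*(X;\Z)$ is
 torsion-free, the Atiyah--Hirzebruch spectral sequence collapses and
 $MU^*X$ is torsion-free.  Thus Theorem~\ref{thm-weight} applies with
 $M=1$.

 By Lemma~\ref{lem-generic} with $s=0$, we conclude that when $N$ is
 large we have $k(N)<k$ for every positive integer $k\leq\dl$ with
 \[ (q_\dl+\ep)N<k(Nr+k). \]
 For~(a) we take $\dl=\infty$.  For~(b) we take $k=\dl=\dl_++1$, and
 $\ep<r\dl-q_\dl$.
\end{proof}

We now allow torsion.  Among the Morava $K$-theories $K(h)$ we include
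all primes and all heights $0\leq h\leq\infty$, and we give each one
any complex orientation.  Hopkins and Smith~\cite[Theorem 3]{hs} proved
that a map from a finite spectrum to a $p$-local spectrum is smash
nilpotent if it is zero in all the Morava $K$-theories at $p$.  A
rationally null map of finite spectra has finite order, so it is
$p$-locally null for almost all $p$.  It follows that a map of finite
spectra that is zero in every Morava $K$-theory has a null smash power.

\begin{theorem}\label{thm-embed}
 Let $X$ be any connected finite complex, and let $m$ be the largest
 $i$ such that $c_i(\xi)$ is nonzero in some $K(h)^*X$.  Let $s(N)$ be
 the least $s\geq 0$ such that $V_0^{[N]}$ embeds in
 $V_1^{[N]}\oplus\C^s$.  Then $s(N)/N\to\max(0,m-r)$.  If $m<r$, then
 $s(N)=0$ for all large $N$.
\end{theorem}
\begin{proof}
 Choose $K(h)$ with $c_m(\xi)\neq 0$.  By the K\"unneth theorem, the
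 class $c_{mN}(\xi^{[N]})=c_m(\xi)^{\tm N}$ is nonzero.  The cokernel
 of an embedding has dimension $Nr+s$ and has the same Chern classes as
 $\xi^{[N]}$.  Thus $s(N)\geq(m-r)N$.

 For the converse, take $\dl=1$ and $q=m$.  Then $Y_m$ is a smaller
 Grassmannian.  The standard presentation of the cobordism of a
 Grassmannian shows that $MU^*(G_1,Y_m)$ is the ideal generated by the
 classes $c_i(\CQ)$ with $i>m$.  This ideal also spans
 $K(h)^*(G_1,Y_m)$, so the stable map $X_+\to G_1/Y_m$ is zero in every
 Morava $K$-theory.  Some smash power of it is therefore null, so
 Theorem~\ref{thm-weight} applies.  For large $N$,
 Lemma~\ref{lem-generic} with $k=1$ now gives an embedding for every
 $s\geq 0$ with $(m+\ep)N<Nr+s+1$.
\end{proof}

The quotient of the equations of $D(V_1)$ and $D(V_0)$ is
$\sum_i\pm c_i(\xi)x^{r-i}$.  Thus the condition $m\leq r$ says
precisely that $D(V_0)\leq D(V_1)$ in every Morava $K$-theory, as
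claimed in the introduction.

\begin{corollary}
 Let $V$ be a bundle of dimension $d$ over $X$, and let $m$ be the
 largest $i$ such that $c_i(V)$ is nonzero in some Morava $K$-theory.
 Then the largest number of everywhere independent sections of
 $V^{[N]}$ is $(d-m)N+o(N)$.
\end{corollary}
\begin{proof}
 The class $c_{mN}(V^{[N]})$ shows that there are at most $(d-m)N$ such
 sections.  If $m<d$, fix $M$ and work over $X^M$, with $V_1=V^{[M]}$
 and $V_0$ trivial of dimension $(d-m)M-1$.  The last surviving Chern
 class has index $mM$, and the difference of dimensions is $mM+1$.  The
 last statement of the theorem therefore gives $((d-m)M-1)N'$
 independent sections of $V^{[MN']}$ for all large $N'$.  Now let $M$
 tend to infinity.
\end{proof}

\begin{remark}
 Ordinary cohomology does not suffice here.  Take $n\geq 3$, and let
 $V$ be the pullback to $X=S^{2n-1}\cup_2e^{2n}$ of a bundle that
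 generates $\widetilde K^0(S^{2n})$.  On the sphere, Newton's
 identities give
 \[ c_i=\pm(i-1)!\sum\alpha_{|S_1|}\cdots\alpha_{|S_i|}. \]
 The sum runs over the partitions of $\{1,\dots,n\}$ into $i$ blocks,
 and $\alpha_k$ is the coefficient of $x_1\cdots x_k$ in the formal sum
 of $x_1,\dots,x_k$.  Thus on $X$ all integral Chern classes of
 positive degree vanish, and the cobordism Chern classes vanish for
 $i\geq 3$.  However, in mod $2$ $K$-theory the class $c_2$ is
 $2^{n-1}-1$ times a generator.  We thus have $m=2$.
\end{remark}

\section{Sectional category}\label{sec-secat}

Let $p$ be a fibration over $X$ with nonempty fibres.  Recall that
$\secat(p)$ is the least $m$ such that $X$ is covered by $m+1$ open
sets over each of which $p$ has a section.  Equivalently, it is the
least $m$ such that the $(m+1)$-fold fibrewise join $J_m$ of $p$ has a
section~\cite{sc}.  We let $\secat_{MU}(p)$ be the least $m$ with
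$e(J_m)=0$.

Fibrewise stabilised invariants of this type were studied by Scheerer,
Stanley and Tanr\'e~\cite{sst}.  For simply connected rational spaces,
Hess~\cite{he} proved that category agrees with its stable counterpart,
and F\'elix, Halperin and Lemaire~\cite{fhl} proved that it is additive
on products.  The following result is an asymptotic form of Hess's
theorem that holds integrally.

\begin{theorem}\label{thm-secat}
 We have $\secat(p^N)\leq N\secat_{MU}(p)+o(N)$.  Consequently,
 \[ \lim_{N\to\infty}\secat(p^N)/N=
    \lim_{N\to\infty}\secat_{MU}(p^N)/N. \]
\end{theorem}
\begin{proof}
 Put $m=\secat_{MU}(p)$ and $c=\secat(p)\leq\dim X$.  Replace the map
 $J_m\to X$ by a CW pair $(B,A)$, with an equivalence
 $f\colon X\to B$, and regard $p$ as a fibration over $B$.

 There are $m+1$ open sets that cover a neighbourhood of $A$, and $c+1$
 that cover $B\setminus A$, over each of which $p$ has a section.  A
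 subordinate partition of unity gives a map $\theta$ from $B$ to the
 simplex $\Delta$ of dimension $m+c+1$.  This sends $A$ into a face of
 dimension $m$, and $p$ has a section over the preimage of the open
 star of each vertex.

 By Theorem~\ref{thm-compress}, for large $N$ we can deform $f^N$ to a
 map $h$ into $W_j(B,A)$ with $j\leq\ep N$.  Then $\theta^Nh$ lands in
 the skeleton of the polytope $\Delta^N$ of dimension $mN+j(c+1)$.  In
 the barycentric subdivision, the open stars of the barycentres of the
 faces of a given dimension are disjoint.  Each of them lies in a
 product of open stars of vertices of $\Delta$, so $p^N$ has a section
 over its preimage.  Taking one open set for each dimension, we find
 that $\secat(p^N)\leq mN+\ep N(c+1)$, which gives the first claim.

 Sectional category is subadditive on products, so the left hand limit
 exists.  By the first claim for $p^M$, it is at most
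 $\secat_{MU}(p^M)/M$ for every $M$.  As $\secat_{MU}\leq\secat$, the
 second claim follows.
\end{proof}

For the based and free path fibrations, the theorem says that the
growth rates of the Lusternik--Schnirelmann category $\cat(X^N)$ and of
the topological complexity of $X^N$ are determined by twisted complex
cobordism.  We end with an application in which the hypothesis holds
automatically.  It is an asymptotic version of the inequality that
Rudyak~\cite{ru} proposed for maps of degree one.

\begin{corollary}
 Let $g\colon M\to M'$ be a map of degree one between closed,
 connected, stably complex $n$-manifolds.  Then
 $\cat((M')^N)\leq N\cat(M)+o(N)$.
\end{corollary}
\begin{proof}
 Regard $M$ as a space over $M'$.  Poincar\'e duality for $M'$ and the
 Thom isomorphism identify the $MU^0M'$-linear map
 \[ \pi_0\Gamma(M';MU\wedge\Sigma^\infty_{M'}M_+)\to MU^0M' \]
 with $g_*\colon MU_nM\to MU_nM'$.  The class $g_*[M]$ corresponds to
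 an element of $MU^0M'$ with augmentation one, which is a unit.  Thus
 $1$ lies in the image, so $e(M)=0$.

 Now let $p$ be the based path fibration of $M'$, and put $m=\cat(M)$.
 Then $g$ lifts to $J_m$, so $e(J_m)=0$, and Theorem~\ref{thm-secat}
 applies.
\end{proof}

\end{document}
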